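\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\height}{ht}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Vm}{\mathcal{V}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Fm}{\mathcal{F}}
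\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Xm}{\mathcal{X}}
\newcommand{\Zm}{\mathcal{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\af}{\mathfrak{a}}

\begin{document}

\title{Euler obstructions and dual varieties of spherical embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $G$ be a connected reductive complex algebraic group and $X$ a
  spherical $G$-variety. We determine the local Euler obstruction of
  $X$ along every $G$-orbit from the homogeneous spherical datum and
  the colored fan. As an application, we obtain the dimension and the
  degree of the dual variety of an arbitrary projective spherical
  variety from integrals over the faces of its moment polytope. This
  extends the formulas of Gelfand--Kapranov--Zelevinsky and
  Matsui--Takeuchi from toric to spherical varieties, with no
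  restriction on the singularities or on the spherical roots.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive complex algebraic group with Borel
subgroup $B$, maximal torus $T \subseteq B$, and set of simple roots
$S$. A \emph{spherical variety} is a normal irreducible $G$-variety
$X$ with an open $B$-orbit.

The open $G$-orbit of $X$ is described by its \emph{homogeneous
  spherical datum} $(\Mm, \Sigma, S^p, \Dm^a)$, in which $\Mm
\subseteq \X(B)$ is the weight lattice and $\Sigma \subseteq \Mm$ is
the set of spherical roots. Each $B$-invariant prime divisor $D$
defines a linear form $\rho(D)$ on $\Mm$. We write $\Dm(\alpha)$ for
the set of colors moved by $\alpha \in S$ and $\Vm \coloneqq
-\cone(\Sigma)^\vee$ for the valuation cone. The variety $X$ itself is
described by a \emph{colored fan}, which contains one colored cone
$(\Cm, \Fm)$ for each $G$-orbit. Gagliardi and Hofscheier \cite{gh}
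have computed from this information the datum of every orbit and the
colored fan of its closure.

Once the orbits are known, one would like to measure how singular $X$
is along each of them. A basic invariant for this purpose is
MacPherson's \emph{local Euler obstruction} $\Eu_X$ (see \cite{mac}).
It is an integer-valued function on $X$ which is constant on orbits
and equal to $1$ at smooth points. The Euler obstructions of the orbit
closures govern the characteristic cycles of equivariant sheaves, and
for $X \subseteq \Pb^N$ they are the correction terms in the formula
for the degree of the dual variety $X^\vee$.

For smooth toric varieties, the degree of $X^\vee$ was found by
Gelfand, Kapranov, and Zelevinsky \cite[Chapter~9]{gkz}. Matsui and
Takeuchi \cite{mt} determined $\Eu_X$ and $\deg X^\vee$ for all toric
varieties. Among the other spherical cases that have been treated are
dual varieties of flag varieties \cite{dcw} and Euler obstructions of
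determinantal varieties \cite{ggr, lr}. Chern classes have been
computed for regular group compactifications by Kiritchenko \cite{kir}
and for wonderful symmetric varieties of minimal rank by Brion and
Joshua \cite{bj}. We determine $\Eu_X$ and $\deg X^\vee$ for all
spherical varieties in Theorems~\ref{theorem:1} and~\ref{theorem:2}.

The formulas have two ingredients. The first is a polynomial. For $I
\subseteq S$ let $R_I^+$ be the set of positive roots spanned by $I$,
and let $W_I$ be the corresponding Weyl group. On $\X(B)_\R$ we define
$$
  \Psi^I(\lambda) \coloneqq \prod_{\beta \in R_I^+} (1 + \partial_\beta)
  \prod_{\beta \in R_I^+}
  \frac{\langle \beta^\vee, \lambda \rangle}{\height \beta^\vee}\text{,}
$$
where $\partial_\beta$ is the derivative in the direction $\beta$ and
$\height \beta^\vee$ is the height of the coroot. This differential
operator already occurs in \cite{kir}. Let $\Psi^I_j$ be the
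homogeneous component of degree $j$. For a bounded $d$-dimensional
region $A$ in a rational affine subspace of dimension $d$ we set
$$
  \mu^I_k(A) \coloneqq k! \int_A \Psi^I_{k-d}(\lambda)\, d\lambda\text{.}
$$
The measure is normalized by the lattice $\Mm$, or by the quotient of
$\Mm$ under consideration. A point has measure $1$.

The second ingredient is a weight attached to certain $B$-invariant
affine open subsets $U \subseteq X$, which we call charts. Let $S_U$
be the set of $\alpha \in S$ such that all colors in $\Dm(\alpha)$
meet $U$. The invertible functions on $U$ define a fibration over a
torus. If $e(U)$ is the Euler characteristic of its fiber, we set
$$
  w(U) \coloneqq e(U) / |W_{S_U}|\text{.}
$$
In Proposition~\ref{prop:weight}, we obtain from the data of $X$ the
homogeneous spherical datum of a reductive spherical subgroup $K$ of a
semisimple group with the following property: if $K$ has maximal rank,
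then $1/w(U)$ is the order of its Weyl group, and otherwise $w(U) =
0$. Finally, $Y(U)$ denotes the unique closed orbit in $G \cdot U$.

Let $Y \subseteq X$ be a $G$-orbit with colored cone $(\Cm, \Fm)$. We
set
$$
  I \coloneqq \{\alpha \in S : \Dm(\alpha) \subseteq \Fm\}\text{,} \qquad
  \sigma \coloneqq \Cm^\vee / \Cm^\perp\text{,} \qquad
  \Gamma \coloneqq (\Mm \cap \Cm^\vee)/(\Mm \cap \Cm^\perp)\text{.}
$$
The polynomial $\Psi^I$ descends to $\Mm_\R / \Cm^\perp$, and in this
space we define the \emph{Newton polyhedron}
$$
  \Gamma_+ \coloneqq \conv(\Gamma \setminus \{0\}) + \sigma
  - \cone(\Sigma \cap \lspan_\Q I)\text{.}
$$
For a face $\tau$ of $\Cm$ let $\tau^* \coloneqq \sigma \cap
\tau^\perp$. We obtain a chart $U_\tau$ from the union of the orbits
having $Y$ in their closure by removing every $B$-invariant prime
divisor $D$ with $Y \nsubseteq D$ or $\rho(D) \notin \tau$. The orbit
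$Y(U_\tau)$ belongs to the largest face of $\tau$ whose relative
interior meets $\Vm$.

\begin{theorem}
  \label{theorem:1}
  If the orbit $Y$ is not open, then $\sigma \setminus \Gamma_+$ is
  bounded and
  $$
    \Eu_X(Y) = \sum_{\tau} w(U_\tau) \Eu_X(Y(U_\tau))
    \sum_{k \ge 1} (-1)^{k-1} \mu^I_k(\tau^* \setminus \Gamma_+)\text{,}
  $$
  where $\tau$ runs over the faces of $\Cm$ other than $\Cm$.
\end{theorem}

All orbits on the right-hand side are larger than $Y$, so that the
theorem determines $\Eu_X$ recursively, starting with the value $1$ on
the open orbit. Combined with \cite[Theorems~1.1 and~1.2]{gh}, it
gives the Euler obstruction of every orbit closure.

Now let $X$ be projective, and let $\Lm$ be a $G$-linearized ample
line bundle with moment polytope $Q \subseteq \X(B)_\R$. For a face
$F$ of $Q$ we denote by $U_F$ the nonvanishing locus of a
$B$-semi-invariant section of $\Lm^{m}$ whose weight lies in the
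relative interior of $mF$. Then $Y(U_F)$ is the smallest orbit such
that the moment polytope of its closure contains $F$.

\begin{theorem}
  \label{theorem:2}
  Let $X \subsetneq \Pb^N$ be a projective spherical variety of
  dimension $n$ with $\Lm = \Om_X(1)$. For $0 \le i \le n$ we set
  $$
    \delta_i \coloneqq \sum_F w(U_F) \Eu_X(Y(U_F))
    \sum_{k \ge i} (-1)^{n-k} \binom{k+1}{i+1} \mu^S_k(F)\text{,}
  $$
  where $F$ runs over the nonempty faces of $Q$. If $i$ is minimal
  with $\delta_i \ne 0$, then $X^\vee$ has codimension $i+1$ and
  degree $\delta_i$. Moreover, the $\delta_i$ are the multidegrees of
  the conormal variety of $X$, and their sum is the generic Euclidean
  distance degree of $X$.
\end{theorem}

If $G$ is a torus, then $\Psi^I = 1$, $w = 1$, and $\Sigma =
\emptyset$, and we recover the formulas of \cite{mt}. In general, two
new features appear. The spherical roots enlarge the Newton
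polyhedron, and faces which do not belong to any orbit contribute to
the sums. These contributions arise as nearby cycles when $X$ is
degenerated to a horospherical variety. The proofs use no
classification, but the evaluation of $w$ in a given case requires
recognizing $K$ in a short known list (see Remark~\ref{rem:list}).

Section~\ref{section:g} collects known results and determines the
weights. In Section~\ref{section:c}, we compute the degrees of the
Chern classes of the orbits. Theorems~\ref{theorem:1}
and~\ref{theorem:2} are deduced in Sections~\ref{section:p1}
and~\ref{section:p2}. Section~\ref{section:nn} extends them to
non-normal orbit closures, and Section~\ref{section:ex} contains
examples.

\subsection*{List of general notation}
\begin{description}[leftmargin=6em,style=nextline,font=\normalfont]
\item[$\X(B)$] character lattice of $B$,
\item[$V_\lambda$] simple module of highest weight $\lambda$,
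\item[$f_\chi$] $B$-semi-invariant rational function of weight $\chi \in \Mm$,
\item[$\Cm^\vee$, $\Cm^\perp$] dual cone and annihilator of a cone $\Cm$, taken over $\R$,
\item[$F^\circ$] relative interior of a polyhedron $F$,
\item[$\chi(M, \varphi)$] Euler characteristic of $M$ weighted by a
  constructible function $\varphi$, that is, $\sum_a a\, \chi(M \cap
  \varphi^{-1}(a))$.
\end{description}

\section{Generalities}
\label{section:g}

Our general references for spherical varieties are \cite{knop, ti}. We
replace $G$ with a finite covering whenever a line bundle has to be
linearized. Euler characteristics are taken with compact supports.

\subsection*{Constructible functions}
For a projective variety $X$ let $c_*$ be MacPherson's transformation
from constructible functions to homology \cite{mac}. It commutes with
proper pushforward, and $c_*(\Eu_X)$ is the Chern--Mather class. For a
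line bundle $\Lm$ we write
$$
  c_k(\varphi, \Lm) \coloneqq \int_X c_1(\Lm)^k \cap c_*(\varphi)\text{.}
$$
We will use the following four facts.
\begin{enumerate}[label=(C\arabic*)]
\item \label{c:log} If $X$ is smooth and $D$ is a simple normal
  crossing divisor, then $c_*(1_{X \setminus D}) = c(T_X(-\log D))
  \cap [X]$ (see \cite{al-log}).
\item \label{c:hyp} If $H$ is a general member of a base point free
  linear system in $|\Lm|$, then $\chi(H, \varphi) = \sum_{k \ge 1}
  (-1)^{k-1} c_k(\varphi, \Lm)$. By resolution of singularities, this
  reduces to the adjunction formula for smooth $X$ and $\varphi = 1$.
\item \label{c:ver} Let $\Xm \to \A^1$ be a projective morphism with
  fibers $X_t$, let $\Lm$ be a line bundle on $\Xm$, and let $\varphi$
  be constructible on $\Xm$. For $x \in X_0$ let $\psi\varphi(x)
  \coloneqq \chi(M_x, \varphi)$, where $M_x$ is the Milnor fiber at
  $x$. Then $c_k(\varphi|_{X_t}, \Lm) = c_k(\psi\varphi, \Lm)$ for
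  small $t \ne 0$ (see \cite{ver}).
\item \label{c:link} Let $(Z, o)$ be a germ of pure positive
  dimension, and let $M$ be the Milnor fiber at $o$ of a general
  linear form. Then $\Eu_Z(o) = \chi(M, \Eu_Z)$ (see \cite{kas, bls}).
\end{enumerate}
The Euler obstruction is a local analytic invariant which does not
change when taking the product with a manifold. We also recall that
finitely many orbits of an algebraic group form a Whitney
stratification.

\subsection*{Charts}
Let $X$ be a spherical variety. A \emph{chart} is an affine open
subset of the form $U = \{s \ne 0\}$, where $s$ is a nonzero
$B$-semi-invariant section of a linearized line bundle on a
$G$-invariant open subset of $X$. The set $S_U$ consists of the simple
roots orthogonal to the weight of $s$. Let $P = L \ltimes P^u$ be the
corresponding standard parabolic subgroup. The local structure theorem
(see \cite{blv} or \cite[Section~4]{ti}) provides a closed
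$L$-invariant subvariety $Z \subseteq U$ such that
$$
  P^u \times Z \to U
$$
is an isomorphism. This statement holds for any $G$-invariant
subvariety of the projective space of a $G$-module, with $s$ a
$B$-semi-invariant form.

Let $\Cm_U$ be the cone generated by the $\rho(D)$ for the
$B$-invariant prime divisors $D$ meeting $U$. Then $Z$ is an affine
spherical $L$-variety with weight monoid $\Mm \cap \Cm_U^\vee$. The
datum of its open orbit is the localization
\begin{equation}
  \label{eq:loc}
  \Big(\Mm,\ \Sigma \cap \lspan_\Q S_U,\ S^p,\
  \Dm^a \cap \bigcup_{\alpha \in S_U} \Dm(\alpha)\Big)
\end{equation}
(see \cite{los, gag}). If a $G$-orbit meets $U$, then its closure
contains the unique closed $L$-orbit of $Z$. Hence $G \cdot U$ has a
unique closed orbit $Y(U)$, and this orbit contains the closed
$L$-orbit of $Z$.

The lattice $\Mm_U \coloneqq \Mm \cap \Cm_U^\perp$ consists of
characters of $L$, namely of the weights of the invertible functions
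on $U$. These functions define an $L$-equivariant map $Z \to
\Hom(\Mm_U, \C^\times)$, and we denote a fiber by $Z_1$. The connected
center of $L$ acts transitively on the target. Therefore $U$ is
locally analytically the product of $Z_1$ with a manifold, compatibly
with the $G$-orbits, and we have $e(U) = \chi(Z_1)$.

Let $L_1 \subseteq L$ and $T_1 \subseteq T$ be the identity components
of the common kernels of the characters in $\Mm_U$. For $\chi \in
\Mm_U$, multiplication by $f_\chi$ maps the $L$-module $V_\lambda
\subseteq \C[Z]$ onto $V_{\lambda + \chi}$. Hence $\C[Z_1]$ has one
simple summand for each element of $(\Mm \cap \Cm_U^\vee)/\Mm_U$, and
its highest weight vectors span the monoid algebra. Since $\Mm_U$ is
saturated in $\Mm$, it follows that $Z_1$ is an affine spherical
$L_1$-variety with this weight monoid. The cone of spherical roots of
an affine spherical variety is generated by the weights $\lambda + \mu
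- \nu$ with $V_\nu \subseteq V_\lambda V_\mu$. For $Z_1$, it is
therefore the image of $\cone(\Sigma \cap \lspan_\Q S_U)$.

We will use a theorem of Luna \cite{luna} in the following form. If
$L_1$ acts on an affine variety $\Zm$, then
\begin{equation}
  \label{eq:luna}
  \text{$\Zm^{T_1} \to \Zm /\!\!/ L_1$ is finite, and every point of
    $\Zm^{T_1}$ has a closed $L_1$-orbit.}
\end{equation}

\begin{lemma}
  \label{lemma:fix}
  The set $Z_1^{T_1}$ consists of $e(U)$ points, all of which lie in
  $Y(U)$. In particular, we have $\chi(Z_1, \varphi) = e(U)\,
  \varphi(Y(U))$ for every $G$-invariant constructible function
  $\varphi$ on $X$.
\end{lemma}
\begin{proof}
  The quotient $Z_1 /\!\!/ L_1$ is a point. By \eqref{eq:luna}, the
  fixed points form a finite subset of the closed $L_1$-orbit, which
  is contained in the closed $L$-orbit of $Z$. It remains to recall
  that a variety with a torus action has the same Euler characteristic
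  as its fixed locus.
\end{proof}

\begin{prop}
  \label{prop:weight}
  The closed $L_1$-orbit of $Z_1$ is of the form $L'/K$, where $L'$ is
  the derived subgroup of $L$ and $K$ is a reductive spherical
  subgroup. We have
  $$
    w(U) =
    \begin{cases}
      |N_K(T')/T'|^{-1} & \text{if $K$ contains a maximal torus $T'$ of $L'$,}\\
      0 & \text{otherwise.}
    \end{cases}
  $$
  The homogeneous spherical datum of $L'/K$ is obtained as follows.
  Let $\Cm_*$ be the largest face of $\Cm_U$ whose relative interior
  meets the valuation cone of \eqref{eq:loc}. Apply
  \cite[Theorem~1.1]{gh} to the datum \eqref{eq:loc} and to the
  colored cone formed by $\Cm_*$ and all colors mapping into it, and
  then divide the resulting lattice by $\Mm_U$.
\end{prop}
\begin{proof}
  Let $O \subseteq Z_1$ be the closed orbit. A nonzero
  $L_1$-semi-invariant regular function on $O$ extends to one on
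  $Z_1$. The zero set of the extension is invariant and misses $O$, so
  that it is empty. The weight monoid of $Z_1$ has no nontrivial
  units, hence the function is constant. This shows $\C[O]^{L'} = \C$.
  All $L'$-orbits in $O$ have the same dimension and are therefore
  closed, so that $O = L'/K$. The group $K$ is reductive because $O$
  is affine.

  By the proof of Lemma~\ref{lemma:fix}, we have $e(U) = \chi(L'/K)$.
  This is the number of fixed points of a maximal torus of $L'$, which
  is $|W_{S_U}| / |N_K(T')/T'|$ in the first case and $0$ in the
  second.

  Let $(\Cm', \Fm')$ be the colored cone of the closed $L$-orbit of
  $Z$. As $Z$ is affine, some linear form vanishes on $\Cm'$ and is
  positive on the colors outside $\Fm'$ (see
  \cite[Theorem~6.7]{knop}). Thus $\Cm'$ is a face of $\Cm_U$, and
  $\Fm'$ consists of the colors mapping into it. Every invariant
  valuation in $\Cm_U$ has a center on $Z$ and therefore lies in
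  $\Cm'$. This shows $\Cm' = \Cm_*$. Finally, $O$ is a fiber of the
  map from the closed $L$-orbit to $\Hom(\Mm_U, \C^\times)$.
\end{proof}

\begin{remark}
  \label{rem:list}
  The datum determines $K$ up to conjugation by \cite{los}. If $K$ has
  maximal rank, then its identity component is a product of subgroups
  of the simple factors of $L'$. By \cite{kra}, the proper subgroups
  which occur are the symmetric subgroups of inner type,
  $\mathrm{GL}_m \subseteq \mathrm{SO}_{2m+1}$, $\C^\times \times
  \mathrm{Sp}_{2m-2} \subseteq \mathrm{Sp}_{2m}$, and $\SL_3 \subseteq
  G_2$. The corresponding spherical systems are listed in \cite{bp}.
  For $L' = \SL_2$, the weight is $1$ if $K$ is a maximal torus, and
  it is $\tfrac12$ if $K$ is its normalizer or the whole group.
\end{remark}

\subsection*{Moment polytopes}
Let $X$ be projective and $\Lm$ ample. According to \cite{bri}, the
module $H^0(X, \Lm^m)$ is the sum of the $V_\lambda$ for $\lambda \in
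mQ \cap (m\lambda_0 + \Mm)$, where $\lambda_0$ is the weight of a
$B$-semi-invariant rational section of $\Lm$. The moment polytope of
the closure of an orbit $Y$ is a face $Q_Y$ of $Q$, which determines
$Y$, and $V_\lambda$ vanishes on $Y$ if and only if $\lambda \notin
mQ_Y$.

For a face $F$, the chart $U_F$ does not depend on the chosen section,
and $\Cm_{U_F}^\vee$ is the tangent cone of $Q$ along $F$. In
particular, $\Mm_{U_F}$ is the sublattice of $\Mm$ parallel to $F$.
The chart $U_F$ meets $Y$ if and only if $F \subseteq Q_Y$. For $F =
Q_Y$ it is the chart $U_\Cm$, where $(\Cm, \Fm)$ is the colored cone
of $Y$. In this case $U_F \cap Y$ is the open $B$-orbit of $Y$, the
group $P$ is its stabilizer, and $Z_1 \cap Y$ is a single point fixed
by $L_1$ (see \cite[Section~15]{ti}).

\section{Chern classes of orbits}
\label{section:c}

In this section, $X$ is a projective spherical variety and $\Lm$ is
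ample with moment polytope $Q$.

\begin{prop}
  \label{prop:chern}
  For every $G$-invariant constructible function $\varphi$ on $X$ and
  every $k \ge 0$ we have
  $$
    c_k(\varphi, \Lm) = \sum_F w(U_F)\, \varphi(Y(U_F))\, \mu^S_k(F)\text{.}
  $$
\end{prop}

Both sides are multiplied by $m^k$ when $\Lm$ is replaced with
$\Lm^m$, so that we may pass to a power of $\Lm$.

We use Popov's horospherical contraction (see \cite{pop, ab}). Let $R
= \bigoplus R_{m,\lambda}$ be the decomposition of the section ring of
$\Lm$ into simple modules, and let $h$ be the sum of the positive
coroots. The algebra
$$
  \mathcal{R} \coloneqq \bigoplus_{m, \lambda}\ \bigoplus_{j \ge h(\lambda)}
  R_{m,\lambda}\, t^j \subseteq R[t]
$$
is finitely generated. Taking $\Proj$ with respect to $m$, we obtain a
projective morphism $t \colon \Xm \to \A^1$ with $G$ acting on the
fibers. After passing to a power of $\Lm$, the sheaf $\Om_\Xm(1)$ is a
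relatively very ample line bundle, which we again denote by $\Lm$.
Over $\C^\times$ the family is trivial with fiber $(X, \Lm)$, and we
regard $\varphi$ as a function on this part of $\Xm$.

The special fiber $X_0$ is a spherical variety with lattice $\Mm$,
moment polytope $Q$, and no spherical roots. Every face $F$ of $Q$ is
the moment polytope of the closure of an orbit $O_F \subseteq X_0$.

\begin{lemma}
  \label{lemma:psi}
  The function $\psi\varphi$ has the value $e(U_F)\, \varphi(Y(U_F))$
  on $O_F$.
\end{lemma}
\begin{proof}
  Let $s \in R_{m,\lambda}$ be a highest weight vector with $\lambda
  \in mF^\circ$, and let $P$, $L$, $L_1$, $T_1$ be the groups
  associated to $U_F$. By the local structure theorem, the affine open
  subset $\{s t^{h(\lambda)} \ne 0\}$ of $\Xm$ is of the form $P^u
  \times \Zm$.

  For $\chi \in \Mm_{U_F}$ and large $j$ we have $j\lambda \pm \chi
  \in jmF$. Hence $f_\chi t^{h(\chi)}$ is an invertible
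  $L$-semi-invariant function on $\Zm$. Let $\Zm_1$ be a fiber of the
  resulting map $\Zm \to \Hom(\Mm_{U_F}, \C^\times)$. It is an affine
  $L_1$-variety with $\C[\Zm_1]^{L_1} = \C[t]$. Using the actions of
  $P^u$ and of the center of $L$, we see that near $\Zm_1$ the variety
  $\Xm$ is analytically the product of $\Zm_1$ with a manifold,
  compatibly with $t$ and $\varphi$. We may therefore compute
  $\psi\varphi$ on $\Zm_1$.

  For $t \ne 0$, the fiber $\Zm_{1,t}$ is the variety $Z_1$ of the
  chart $U_F$ of $X$. The fiber $\Zm_{1,0}$ is the corresponding
  variety for $X_0$. As $F$ is the polytope of the orbit $O_F$, the
  closed $L_1$-orbit of $\Zm_{1,0}$ is a point $x \in O_F$, and this
  is the only $T_1$-fixed point of $\Zm_{1,0}$. By \eqref{eq:luna},
  the map $\Zm_1^{T_1} \to \A^1$ is finite. Consequently, all
  $T_1$-fixed points of $\Zm_{1,t}$ tend to $x$ for $t \to 0$.

  Embed $\Zm_1$ into a $T_1$-module with $x$ as origin, and form the
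  Milnor fiber $M_x$ using a ball which is invariant under the maximal
  compact subgroup of $T_1$. This compact torus acts on $M_x$ and
  preserves $\varphi$, so that $\chi(M_x, \varphi)$ is the sum of the
  values of $\varphi$ at the fixed points in $M_x$. We have just seen
  that these are all fixed points of $\Zm_{1,t}$. The claim at $x$
  follows from Lemma~\ref{lemma:fix}, and $\psi\varphi$ is
  $G$-invariant.
\end{proof}

The integral in the next proof is an instance of the intersection
formula for toric bundles in \cite{hkm}. We include the short
argument.

\begin{lemma}
  \label{lemma:horo}
  We have $c_k(1_{O_F}, \Lm) = \mu^S_k(F) / |W_{S_{U_F}}|$.
\end{lemma}
\begin{proof}
  Let $d \coloneqq \dim F$, and let $P^-$ be opposite to the parabolic
  subgroup associated to $U_F$. The horospherical orbit $O_F$ is a
  principal bundle over $G/P^-$ under the torus with character lattice
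  $\Mm_{U_F}$. Choose a smooth projective toroidal embedding
  $\widetilde{O}$ of $O_F$ mapping to the closure of $O_F$. It is a
  bundle $p \colon \widetilde{O} \to G/P^-$ of toric varieties, and
  its logarithmic tangent bundle is an extension of $p^* T_{G/P^-}$ by
  a trivial bundle. Writing $\ell$ for the pullback of $c_1(\Lm)$, we
  obtain from \ref{c:log} that
  $$
    c_k(1_{O_F}, \Lm) = \int_{G/P^-} c(T_{G/P^-})\, p_*(\ell^k)\text{.}
  $$

  Let $\Om(\lambda)$ be the line bundle whose module of sections is
  $V_\lambda$ for dominant $\lambda$, and extend its first Chern class
  $\xi(\lambda)$ linearly in $\lambda$. The pullback of $\Lm$ is
  globally generated, and its polytope on a fiber of $p$ is $F$. Hence
  the higher direct images of $\Lm^m$ under $p$ vanish, and the direct
  image is the sum of the $\Om(\lambda)$ over the lattice points
  $\lambda$ of $mF$. We apply the Grothendieck--Riemann--Roch theorem
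  and compare the coefficients of $m^{d+j}$ in codimension $j$. This
  yields
  $$
    \frac{p_*(\ell^{d+j})}{(d+j)!} = \int_F \frac{\xi(\lambda)^j}{j!}\, d\lambda\text{.}
  $$

  Let $B^-$ be the opposite Borel subgroup. The leading term of Weyl's
  dimension formula is
  $$
    \int_{G/B^-} e^{\xi(\lambda)} = \prod_{\beta \in R_S^+}
    \frac{\langle \beta^\vee, \lambda\rangle}{\height \beta^\vee}\text{.}
  $$
  The operator $\partial_\beta$ multiplies the integrand by
  $\xi(\beta)$, and the $\xi(\beta)$ for $\beta \in R^+_S$ are the
  Chern roots of $T_{G/B^-}$. The direct image of $c(T_{G/B^-})$ on
  $G/P^-$ is $c(T_{G/P^-})$ times the Euler characteristic of the
  fiber. For $\lambda \in F$ we therefore have
  $$
    \Psi^S(\lambda) = \int_{G/B^-} c(T_{G/B^-})\, e^{\xi(\lambda)}
    = |W_{S_{U_F}}| \int_{G/P^-} c(T_{G/P^-})\, e^{\xi(\lambda)}\text{.}
  $$
  The same identity holds for each homogeneous component, and the
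  claim follows by integrating the component of degree $k - d$ over
  $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chern}]
  By \ref{c:ver} and Lemma~\ref{lemma:psi}, we have
  $$
    c_k(\varphi, \Lm) = \sum_F e(U_F)\, \varphi(Y(U_F))\, c_k(1_{O_F}, \Lm)\text{.}
  $$
  Now insert Lemma~\ref{lemma:horo}.
\end{proof}

\section{Proof of Theorem~\ref{theorem:1}}
\label{section:p1}

We first consider an affine spherical $G$-variety $X$ of positive
dimension with a fixed point $o$. Its weight monoid spans a strictly
convex cone $\sigma \subseteq \Mm_\R$. For a face $F$ of $\sigma$ we
have the chart $U_F \coloneqq \{f_\chi \ne 0\}$, where $\chi \in \Mm
\cap F^\circ$.

Let $\af \subseteq \C[X]$ be a $G$-invariant ideal with zero set
$\{o\}$. We denote by $\Gamma(\af)$ the set of its highest weights and
define
$$
  \Gamma_+(\af) \coloneqq \conv(\Gamma(\af)) + \sigma - \cone(\Sigma)\text{.}
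$$

\begin{lemma}
  \label{lemma:newton}
  A module $V_\lambda \subseteq \C[X]$ lies in the integral closure of
  $\af^m$ if and only if $\lambda \in m\Gamma_+(\af)$. The set $\sigma
  \setminus \Gamma_+(\af)$ is bounded and contains $0$.
\end{lemma}
\begin{proof}
  The exceptional divisors of the normalized blow-up of $\af$ are
  $G$-invariant. Hence $V_\lambda$ lies in the integral closure if and
  only if $v(V_\lambda) \ge m\, v(\af)$ for every invariant valuation
  $v$ which is nonnegative on $\C[X]$. This means
  $$
    \langle v, \lambda \rangle \ge m \min \langle v, \Gamma(\af) \rangle
    \quad \text{for all $v \in \Vm \cap \sigma^\vee$.}
  $$
  The dual cone of $\Vm \cap \sigma^\vee$ is $\sigma - \cone(\Sigma)$,
  which proves the first statement. The second holds because every ray
  of $\sigma$ meets $\Gamma(\af)$ and $\af$ is a proper ideal.
\end{proof}

Let $g$ be a general element of a finite-dimensional space of
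generators of $\af$, and let $M_g$ be its Milnor fiber at $o$. For an
orbit $O \ne \{o\}$, the number $\chi(M_g \cap O)$ does not depend on
the space of generators. Indeed, take a log resolution of $\af$ and of
the boundary of $O$ on $\overline{O}$, on which $\af$ defines the
divisor $\sum m_i E_i$. By A'Campo's formula \cite{ac}, the number is
$\sum m_i \chi(E_i^\circ \setminus H)$, where $E_i^\circ$ is the open
stratum of $E_i$ and $H$ is the moving part of the divisor of $g$.
According to \ref{c:hyp}, each summand depends only on the line bundle
$\Om(-\sum m_j E_j)|_{E_i}$.

\begin{prop}
  \label{prop:milnor}
  For every $G$-invariant constructible function $\varphi$ on $X$ we
  have
  $$
    \chi(M_g, \varphi) = \sum_{F \ne \{0\}} w(U_F)\, \varphi(Y(U_F))
    \sum_{k \ge 1} (-1)^{k-1} \mu^S_k(F \setminus \Gamma_+(\af))\text{,}
  $$
  where $F$ runs over the nonzero faces of $\sigma$.
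\end{prop}
\begin{proof}
  Neither side depends on $\varphi(o)$, so that we may assume
  $\varphi(o) = 0$. We embed $X$ into a $G$-module and normalize its
  projective closure. This gives a projective spherical variety
  $\overline{X}$ with an ample line bundle $\Lm$ and an invariant
  section $s_0$ such that $X = \{s_0 \ne 0\}$. We extend $\varphi$ by
  zero and regard $\af$ as an ideal sheaf cosupported at $o$.

  The moment polytope $Q$ has the vertex $0$ with tangent cone
  $\sigma$. Let $\pi \colon X' \to \overline{X}$ be the normalized
  blow-up of $\af$ with exceptional Cartier divisor $E$, and let $\Lm'
  \coloneqq \pi^*\Lm(-E)$. After replacing $\Lm$ with a large power,
  we may assume that $\Lm$ is very ample, that $\af\Lm$ is globally
  generated, and that $\Lm'$ is ample. We may also assume that the
  closure of $\sigma \setminus 2\Gamma_+(\af)$ lies in $Q$ and meets
  only faces containing $0$. By Lemma~\ref{lemma:newton}, the moment
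  polytope of $\Lm'$ is $Q' = Q \cap \Gamma_+(\af)$.

  We first express the left-hand side by Chern classes. Let $s$ be a
  general section of $\af\Lm$. We may take $g = s/s_0$. Consider the
  divisors $H_t \coloneqq \{s = t s_0\}$. By Bertini's theorem, $H_0$
  is transversal to all orbits other than $\{o\}$. For small $t \ne
  0$, the divisor $H_t$ is transversal to all orbits: near $o$ because
  $g$ has finitely many critical values on each orbit, and elsewhere
  because transversality is an open condition. Thom's isotopy lemma
  (see \cite{gm}), applied outside a Milnor ball, gives
  $$
    \chi(H_t, \varphi) = \chi(H_0, \varphi) + \chi(M_g, \varphi)\text{.}
  $$
  The same lemma shows that $\chi(H_t, \varphi)$ agrees with the value
  for a general member of $|\Lm|$. On the other hand, $s$ defines a
  general member of a base point free system in $|\Lm'|$, which
  coincides with $H_0$ outside $E$, and $\varphi \circ \pi$ vanishes
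  on $E$. From \ref{c:hyp} we obtain
  \begin{equation}
    \label{eq:diff}
    \chi(M_g, \varphi) = \sum_{k \ge 1} (-1)^{k-1}
    \big( c_k(\varphi, \Lm) - c_k(\varphi \circ \pi, \Lm') \big)\text{.}
  \end{equation}

  We now compare the charts of $\overline{X}$ and $X'$. A rational
  point $x \in Q'$ defines a highest weight section of a power of
  $\Lm'$, which is also a section of the same power of $\Lm$ vanishing
  at $o$. For the corresponding charts $U'_x \subseteq X'$ and $U_x
  \subseteq \overline{X}$ we have $U'_x \setminus E = U_x$.

  If $F \ne \{0\}$ is a face of $Q$, then $F \cap Q'$ is a face of
  $Q'$ of the same dimension. Its relative interior contains a
  rational point $x \in 2\Gamma_+(\af)$. The corresponding section
  vanishes on $E$, so that the two faces have the same chart.

  Conversely, let $F'$ be a face of $Q'$ whose orbit is not contained
  in $E$. Choose a rational point $x$ in its relative interior, and
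  let $F$ be the face of $Q$ with $x \in F^\circ$. The orbit $Y(U'_x)$
  lies in the closure of every orbit meeting $U'_x$. Hence $U'_x$ is
  disjoint from $E$, and $U'_x = U_x$. The dimension of a face is the
  rank of the lattice of units of its chart. Thus $\dim F' = \dim F$,
  which implies $F' = F \cap Q'$.

  We apply Proposition~\ref{prop:chern} to both terms in
  \eqref{eq:diff}. The vertex $0$ of $Q$ and the faces of $Q'$ with
  orbit in $E$ contribute nothing, and the remaining faces correspond
  to each other with equal charts. Therefore
  $$
    c_k(\varphi, \Lm) - c_k(\varphi \circ \pi, \Lm') =
    \sum_{F \ne \{0\}} w(U_F)\, \varphi(Y(U_F))
    \big(\mu^S_k(F) - \mu^S_k(F \cap Q')\big)\text{.}
  $$
  Faces of $Q$ not containing $0$ lie in $Q'$ and drop out. The others
  correspond to the nonzero faces of $\sigma$, again with equal
  charts.
\end{proof}

We return to the situation of Theorem~\ref{theorem:1}. Let $U
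\coloneqq U_\Cm = \{s \ne 0\}$, so that $S_U = I$ and $\Cm_U = \Cm$.
The variety $Z_1$ of this chart is an affine spherical $L_1$-variety
with a fixed point $y \in Y$. By Section~\ref{section:g}, its weight
monoid is $\Gamma$, and its cone of spherical roots is the image of
$\cone(\Sigma \cap \lspan_\Q I)$. For the maximal ideal $\mathfrak{m}$
of $y$ we therefore have $\Gamma_+(\mathfrak{m}) = \Gamma_+$, and
Lemma~\ref{lemma:newton} shows that $\sigma \setminus \Gamma_+$ is
bounded.

Let $\tau$ be a face of $\Cm$, and let $\chi \in \Mm$ map to the
relative interior of $\tau^*$. Then $U_\tau = U \cap \{f_\chi \ne
0\}$. This is the nonvanishing locus of the section $s^j f_\chi$ for
large $j$, and hence a chart. It meets the orbit of a colored face
$\Cm'$ of $\Cm$ if and only if $\chi$ vanishes on $\Cm'$, that is, if
and only if $\Cm' \subseteq \tau$. This proves the description of
$Y(U_\tau)$ given in the introduction.

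The chart of $Z_1$ associated to $\tau^*$ is $U_\tau \cap Z_1$. Both
charts have the set of simple roots $\{\alpha \in I : \langle
\alpha^\vee, \chi \rangle = 0\}$, and the fibers of their maps to tori
differ only by the factor $P^u$. For a $G$-invariant constructible
function $\varphi$, Lemma~\ref{lemma:fix} therefore gives
$$
  w(U_\tau \cap Z_1)\, \varphi(Y(U_\tau \cap Z_1)) =
  w(U_\tau)\, \varphi(Y(U_\tau))\text{.}
$$
If $g$ is a general element of an $L_1$-invariant ideal $\af \subseteq
\C[Z_1]$ with zero set $\{y\}$, then Proposition~\ref{prop:milnor} for
$Z_1$ now reads
\begin{equation}
  \label{eq:link}
  \chi(M_g, \varphi) = \sum_{\tau \ne \Cm} w(U_\tau)\, \varphi(Y(U_\tau))
  \sum_{k \ge 1} (-1)^{k-1} \mu^I_k(\tau^* \setminus \Gamma_+(\af))\text{.}
\end{equation}

Locally, $X$ is the product of $Z_1$ with a manifold, so that
$\Eu_{Z_1}$ is the restriction of $\Eu_X$. We have $\dim Z_1 > 0$
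because $Y$ is not open. Theorem~\ref{theorem:1} follows from
\ref{c:link} and from \eqref{eq:link} with $\af = \mathfrak{m}$ and
$\varphi = \Eu_X$. \qed

\begin{remark}
  Every invariant constructible function can be written as $\varphi =
  \sum_Y n_Y \Eu_{\overline{Y}}$. The coefficients are $n_Y =
  \varphi(Y) - \chi(M_g, \varphi)$ with $\af = \mathfrak{m}$, where
  $M_g$ is empty for the open orbit (see \cite{kas}). Thus
  \eqref{eq:link} also computes the characteristic cycle of any
  equivariant constructible complex from the Euler characteristics of
  its stalks.
\end{remark}

\section{Proof of Theorem~\ref{theorem:2}}
\label{section:p2}

For any irreducible projective variety $X \subsetneq \Pb^N$ of
dimension $n$, the multidegrees of the conormal variety are the
numbers
\begin{equation}
  \label{eq:polar}
  \sum_{k \ge i} (-1)^{n-k} \binom{k+1}{i+1} c_k(\Eu_X, \Om_X(1))
  \qquad \text{for $0 \le i \le n$.}
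\end{equation}
If the first nonzero one has index $i$, then it is the degree of
$X^\vee$, and $X^\vee$ has codimension $i+1$ (see \cite{pie,
  al-dual}). Their sum is the generic Euclidean distance degree by
\cite[Theorem~5.4]{ed}. Applying Proposition~\ref{prop:chern} to the
invariant function $\Eu_X$, we see that \eqref{eq:polar} is equal to
$\delta_i$. \qed

\section{Non-normal orbit closures}
\label{section:nn}

The toric varieties in \cite{gkz, mt} are not required to be normal.
We now remove this assumption in our setting as well. Let $X$ be an
irreducible closed $G$-invariant subvariety of the projective space of
a $G$-module, and assume that $X$ has an open $B$-orbit. Let $\nu
\colon \widetilde{X} \to X$ be the normalization, and let $Q$ be the
moment polytope of $\nu^*\Om_X(1)$.

As additional input we need the monoid $\Lambda$ of pairs $(m,
\lambda)$ such that $V_\lambda$ occurs in degree $m$ of the
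homogeneous coordinate ring of $X$. Finite maps preserve moment
polytopes, so that $\nu$ induces a bijection on orbits. We use the
same letter for corresponding orbits.

For an orbit $Y$ with colored cone $(\Cm, \Fm)$, let $\Mm_Y$ be the
part of degree zero of the group generated by the elements of
$\Lambda$ lying over $Q_Y$. This is the weight lattice of the orbit in
$X$. We set $d(Y) \coloneqq [\Mm \cap \Cm^\perp : \Mm_Y]$. Comparing
the open $B$-orbits, we see that $d(Y)$ is the degree of $\nu$ over
$Y$. Finally, we choose $\lambda_Y \in Q_Y$ and let $\Gamma_Y
\subseteq \Gamma$ be the image of $\Lambda$ under $(m, \lambda)
\mapsto \lambda - m\lambda_Y$ modulo $\Cm^\perp$.

\begin{theorem}
  \label{theorem:3}
  Theorems~\ref{theorem:1} and~\ref{theorem:2} hold for $X$ if the
  charts are taken in $\widetilde{X}$, the monoid $\Gamma$ is replaced
  with $\Gamma_Y$, and every value $\Eu_X(Y')$ is replaced with
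  $\Eu_X(Y')/d(Y')$.
\end{theorem}
\begin{proof}
  Let $\varphi$ be the function $\Eu_X / d$ on $\widetilde{X}$. Then
  $\nu_*\varphi = \Eu_X$, and the analogue of Theorem~\ref{theorem:2}
  follows from \eqref{eq:polar} and Proposition~\ref{prop:chern}.

  Let $s$ be a highest weight vector of positive degree in the
  coordinate ring of $X$ which lies over $Q_Y^\circ$, and write $\{s
  \ne 0\} = P^u \times Z$. The semi-invariant units define a
  homogeneous fibration $Z \to \Hom(\Mm_Y, \C^\times)$. A fiber $Z'$
  meets $Y$ in one point $y$, and near $y$ the variety $X$ is the
  product of $Z'$ with a manifold. The preimage $\nu^{-1}(Z')$ is the
  disjoint union of $d(Y)$ copies of the variety $Z_1$ of the chart
  $U_\Cm \subseteq \widetilde{X}$.

  The weights of $\C[Z]$ come from the elements of $\Lambda$ whose
  degree is divisible by $\deg s$. Some linear form does not vanish on
  $Y$, so that $\Lambda$ has an element of degree $1$ over $Q_Y$.
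  Hence the weights of $\C[Z]$ map onto $\Gamma_Y$. On each copy of
  $Z_1$, the maximal ideal of $y$ therefore generates the ideal $\af$
  generated by the $V_\lambda$ with $\lambda \in \Gamma_Y \setminus
  \{0\}$, and we have
  $$
    \Gamma_+(\af) = \conv(\Gamma_Y \setminus \{0\}) + \sigma
    - \cone(\Sigma \cap \lspan_\Q I)\text{.}
  $$
  Pulling back the Milnor fiber in \ref{c:link} along $\nu$, we obtain
  $\Eu_X(Y) = d(Y)\, \chi(M_g, \varphi)$ for a general element $g$ of
  $\af$. It remains to apply \eqref{eq:link}.
\end{proof}

\section{Examples}
\label{section:ex}

Example~\ref{ex:cover} shows the influence of the spherical roots and
of the faces which do not belong to orbits. In Examples~\ref{ex:cubic}
and~\ref{ex:dev}, the formulas detect two classical dual varieties of
higher codimension. In coordinates with respect to the fundamental
weights, we have $\Psi^S = 2 + x$ for $\SL_2$ and
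$$
  \Psi^S = 6 + 6(x+y) + (x^2 + 4xy + y^2) + \tfrac12 xy(x+y)
$$
for $\SL_3$.

\begin{example}
  \label{ex:cover}
  For $r \ge 1$ let $X_m \coloneqq \{(q, z) \in S^2\C^m \times \C :
  \det q = z^r\}$. It is spherical for $\SL_m \times \C^\times$, and
  its weight monoid is freely generated by the weights of the first
  $m-1$ leading principal minors and of $z$. We compute the Euler
  obstruction at the origin for $m = 2, 3$.

  If $A$ is a $d$-dimensional coordinate simplex with edge lengths
  $h_i$, then $\sum_k (-1)^{k-1}\mu^S_k(A)$ is equal to $(-1)^{d-1}
  \prod h_i$ times the result of substituting $j!\,(-h_i)^j$ for the
  $j$-th power of the $i$-th coordinate in $\Psi^S|_A$.

  Let $m = 2$, with coordinates $(a, c)$ on $\Mm$. We have $\Psi^S = 2
  + 2a$, and the spherical root is proportional to $(2, -r)$. Hence
  $\sigma \setminus \Gamma_+$ is the triangle with edge lengths $1$
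  and $\min(1, r/2)$. The two faces containing the $a$-axis contribute
  $0$. The $c$-axis does not belong to an orbit. Its variety $Z_1$ is
  the quadric $\det q = 1$, so that its weight is $1$. We obtain
  $\Eu_{X_2}(0) = \min(2, r)$.

  Let $m = 3$, with coordinates $(a, b, c)$, so that $(x, y) = (2a,
  2b)$. The spherical roots are proportional to $(2, -1, 0)$ and $(-1,
  2, -r)$, and $\sigma \setminus \Gamma_+$ is the simplex with edge
  lengths $1$, $\tfrac12$, and $h \coloneqq \min(1, r/3)$. The variety
  is smooth where $q$ has rank at least two, and its transversal slice
  along the matrices of rank one is $X_2$. Table~\ref{tab} lists the
  terms of Theorem~\ref{theorem:1}, omitting the faces $ab$ and $abc$,
  whose integrals sum to zero. The weight of the $c$-axis vanishes
  because $\mathrm{SO}_3 \subseteq \SL_3$ is not of maximal rank. We
  obtain
  $$
    \Eu_{X_3}(0) = \min(2, r) + 1 - \min(3, r)\text{.}
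  $$
  For $r = 1$, both $X_2$ and $X_3$ are smooth, and both results are
  equal to $1$.
\end{example}

\begin{table}[ht]
  \centering
  \begin{tabular}{lccccc}
    \toprule
    face & $a$ & $b$ & $c$ & $ac$ & $bc$ \\
    \midrule
    weight & $\tfrac12$ & $1$ & $0$ & $1$ & $1$ \\
    Euler obstruction & $\min(2,r)$ & $1$ & $1$ & $1$ & $1$ \\
    $\sum_k (-1)^{k-1}\mu^S_k$ & $2$ & $1$ & $6h$ & $-2h$ & $-h$ \\
    \bottomrule
  \end{tabular}
  \caption{}
  \label{tab}
\end{table}

\begin{example}
  \label{ex:cubic}
  Let $G \coloneqq \SL_3$, and let $X \subseteq \Pb^5$ be the cubic
  fourfold of singular conics. The polytope $Q$ is the segment from
  $(2, 0)$ to $(0, 1)$, and $\Mm$ is generated by $(4, -2)$. The
  vertex $(2, 0)$ belongs to the Veronese surface, along which
  Theorem~\ref{theorem:1} gives $\Eu_X = 2 - 2 = 0$. The vertex $(0,
  1)$ does not belong to an orbit. Its group $K$ is the normalizer of
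  a maximal torus in $\SL_2$, so that its weight is $\tfrac12$.

  For $k = 0, \dots, 4$, the segment contributes $(0, 3, 9, 9, 3)$ to
  $c_k(\Eu_X, \Lm)$, and the vertex $(0, 1)$ contributes $(3, 3, 1, 0,
  0)$. This yields $\delta_0 = \delta_1 = 0$ and $\delta_2 = 4$, in
  accordance with the fact that $X^\vee$ is a Veronese surface.
\end{example}

\begin{example}
  \label{ex:dev}
  Let $G \coloneqq \SL_2$, and let $X \subseteq \Pb^3$ be the
  non-normal quartic surface of binary cubics with a multiple root. We
  have $\widetilde{X} = \Pb^1 \times \Pb^1$, $Q = [1, 3]$, and $\Mm =
  2\Z$, and all weights are $1$. For the closed orbit $Y$ we have
  $d(Y) = 1$, and $\Gamma_Y \subseteq \Gamma \cong \Z_{\ge 0}$ is
  generated by $2$ and $3$. Theorem~\ref{theorem:3} gives $\Eu_X(Y) =
  2$ and $c_k(\Eu_X, \Om_X(1)) = 6, 9, 4$ for $k = 0, 1, 2$. Hence
  $\delta_0 = 0$ and $\delta_1 = 3$, and indeed $X^\vee$ is a twisted
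  cubic.
\end{example}

\end{document}
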